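\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\oX}{\overline X}
\newcommand{\ac}{^{\mathrm a}}
\newcommand{\tors}{_{\mathrm{tors}}}

\begin{document}

\title[Line bundles killed by a faithfully flat map]
{On the line bundles killed by a faithfully flat map: a short proof of finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Statement of results}
\medskip

Fix a field $k$, a finitely generated commutative $k$-algebra $A$, and a
finitely generated, faithfully flat commutative $A$-algebra $B$. Following
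Guralnick, Jaffe, Raskind and Wiegand \cite{GJRW}, write $D(A,B)$ for the
subgroup of $\Pic(A)$ consisting of the classes that die in $\Pic(B)$.

We give a short proof of two statements, and of their analogues for schemes.
{\bf[1]}: If $B$ is geometrically integral over $k$, then $D(A,B)$ is finitely
generated. {\bf[2]}: If $k$ has characteristic $p>0$ and $\Spec(B)$ is
geometrically irreducible, then $D(A,B)$ is finitely generated up to a direct
summand that is a bounded $p$-group.

Together these contain the main theorem of \cite{GJRW}, which is the first
result on its list and appears in the text as (3.6) and (3.8). There {\bf[1]}
is proved for perfect $k$, assuming resolution of singularities, and the
boundedness in {\bf[2]} also rests on resolution. We need neither assumption.
Nor do we use Galois or \'etale cohomology, Picard varieties, or the
N\'eron--Severi theorem. Apart from basic facts about schemes, the proof needs
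only descent of sections and two formulas for the Cartier operator. It is
complete in \S\S1--2.

The last two sections are complements. {\bf[3]}: The theorem on eventual
injectivity under extension of the ground field \cite[(5.2)]{GJRW} also has a
short proof without resolution. {\bf[4]}: Irreducibility cannot be dropped
from {\bf[1]} or {\bf[2]}.

\medskip
\noindent{\bf Notation and conventions}
\medskip

We abbreviate $\Gamma(X,\cO_X)$ to $\Gamma(X)$, and a star marks a group of
units. Base change to an algebraic closure $k\ac$ of $k$ is indicated by a
superscript, as in $X\ac$. A \emph{variety} is an integral $k$-scheme of finite
type, not necessarily separated. A \emph{generator} of a line bundle is a
nowhere vanishing global section.

Abelian groups are written multiplicatively. Thus $G^n$ is the group of
$n$th powers in $G$, and ${}_nG$ is the kernel of the $n$th power map. A group
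is \emph{bounded} if it has finite exponent. Results of \cite{GJRW} are
numbered as in the arXiv version.

\section{Units and logarithmic differentials}

Here we prove the one finiteness lemma on which the argument depends. Its first
part is the unit theorem of Roquette and Rosenlicht \cite{Roq}, \cite{Ros},
with the usual proof. The second part adapts to open varieties the method by
which Serre \cite{Se} describes the $p$-torsion of a Jacobian.

We recall two standard facts (\cite{Ca}; see also \cite[(7.2)]{Ka}). Let $K$ be
a finitely generated extension of a perfect field $k$ of characteristic $p>0$.
First, an element $h\in K$ has $dh=0$ in $\Omega_{K/k}$ if and only if
$h\in K^p$. Second, there is an additive map $C$, the Cartier operator, from
the closed forms in $\Omega_{K/k}$ to $\Omega_{K/k}$, such that
\[
C(a^p\omega)=a\,C(\omega),\qquad C(dh/h)=dh/h \qquad (a\in K,\ h\in K^*).
\]

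\begin{lemma}\label{finite}
Let $X$ be a variety over an algebraically closed field $k$, with function
field $K$.
\begin{enumerate}
\item The group $\Gamma(X)^*/k^*$ is finitely generated.
\item Suppose $k$ has characteristic $p>0$. Let $W$ be the group of those
$h\in K^*$ whose divisor is $p$ times a Cartier divisor on $X$. Then
$W/K^{*p}$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Shrinking $X$ can only enlarge these groups, so we may take $X$ normal and
affine. Normalizing a projective closure, we make $X$ an open subscheme of a
normal projective variety $\oX$. Let $S$ be the sum of the finitely many prime
divisors of $\oX$ that miss $X$.

(1) The divisor on $\oX$ of a unit of $X$ is supported on $S$, and it
determines the unit up to a constant.

(2) The map $h\mapsto dh/h$ identifies $W/K^{*p}$ with a subgroup $\Lambda$ of
$\Omega_{K/k}$. At a prime divisor $E$ of $\oX$, write $h\in W$ as $ut^n$,
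where $u$ is a unit and $t$ a uniformizer. Then
\[
dh/h=du/u+n\,dt/t,
\]
and $p$ divides $n$ unless $E$ occurs in $S$. So $\partial\mapsto\partial h/h$
maps the sheaf $\cT$ of $k$-derivations of $\cO_{\oX}$ into $\cO_{\oX}(S)$.
Thus $\Lambda$ lies in the subspace $\Hom(\cT,\cO_{\oX}(S))$ of
$\Omega_{K/k}$. This has finite dimension over $k$, since both sheaves are
coherent and $\oX$ is projective.

Choose $\omega_1,\dots,\omega_m\in\Lambda$ forming a basis of the $k$-span of
$\Lambda$. If $\omega=\sum a_i\omega_i$ belongs to $\Lambda$, then
$\omega=C(\omega)=\sum a_i^{1/p}\omega_i$. Hence every $a_i$ lies in
$\mathbb F_p$, and $|\Lambda|\le p^m$.
\end{proof}

\section{The kernel under a faithfully flat map}

The proof in \cite{GJRW} passes to $k\ac$ by Galois cohomology. It then treats
a normal base by bounding torsion in Picard groups, using \'etale cohomology
and the Picard variety of a smooth compactification. Finally it compares a
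general base with its normalization. We know of no other proof in the
literature. Alterations are the usual substitute for resolution in such
questions (see \cite{Ki}), but they leave the other ingredients in place.

We work instead with line bundles equipped with a trivialization on the cover,
that is, with a relative Picard group (cf.\ \cite[Chapter IX]{Bas}). Descent
turns this into a group of units, to which (\ref{finite}) applies directly.
Applying the unit theorem to descent cocycles is an established idea. It is
used for torsors and group actions in \cite[(6.10)]{San}, \cite[\S4]{Has} and
\cite{Rg}, and for hypercoverings in \cite[\S2]{Ki}. Hashimoto's theorem
\cite{Has} is the closest to ours: for a smooth algebraic group $G$ acting on a
reduced algebraic scheme $Y$, the kernel of $\Pic(G,Y)\to\Pic(Y)$ is finitely
generated. For a general flat map $Y\to X$ there is no group to control the
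constant cocycles, and $Y\times_XY$ may be nonreduced. Steps 1 and 3 below
deal with these two points.

Let $f:Y\to X$ be a faithfully flat morphism between $k$-schemes of finite
type. Put $R=Y\times_XY$, with projections $p_1,p_2$. Let $P(f)$ be the group,
under tensor product, of isomorphism classes of pairs $(\cL,s)$, where $\cL$ is
a line bundle on $X$ and $s$ is a generator of $f^*\cL$. Forgetting $s$ maps
$P(f)$ onto $\Ker[\Pic(f)]$. Since $p_1^*s$ and $p_2^*s$ generate the same line
bundle on $R$, we have a homomorphism
\[
P(f)\longrightarrow\Gamma(R)^*,\qquad (\cL,s)\longmapsto p_1^*s/p_2^*s .
\]

\begin{lemma}\label{descent}
This homomorphism is injective, and so is $P(f)\to P(f\ac)$.
\end{lemma}

\begin{proof}
Faithfully flat descent \cite[VIII, \S1]{SGA1} says that a section $s$ of
$f^*\cL$ with $p_1^*s=p_2^*s$ equals $f^*e$ for a unique section $e$ of $\cL$.
If $s$ is a generator, so is $e$, because $f$ is surjective. Then
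$(\cL,s)\cong(\cO_X,1)$. The second assertion follows, as
$\Gamma(R)\subset\Gamma(R\ac)$.
\end{proof}

\begin{theorem}\label{main}
Let $f:Y\to X$ be a faithfully flat morphism between schemes of finite type
over an arbitrary field $k$.
\begin{enumerate}
\item If $Y$ is geometrically integral, then $\Ker[\Pic(f)]$ is finitely
generated.
\item If $Y$ is geometrically irreducible and $k$ has characteristic $p>0$,
then $\Ker[\Pic(f)]\cong F\times T$, with $F$ finitely generated and $T$ a
bounded $p$-group.
\end{enumerate}
\end{theorem}

\noindent{\bf Affine version of Theorem \ref{main}.}
{\it Let $A\to B$ be a faithfully flat map of finitely generated $k$-algebras.
If $B\otimes_kk\ac$ is a domain, then $D(A,B)$ is finitely generated. If
$\Spec(B\otimes_kk\ac)$ is irreducible and $k$ has characteristic $p>0$, then
$D(A,B)$ has the form given in} (2).
\medskip

\begin{proof}[Proof (of \ref{main})]
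Put $P=P(f)$. For (1) we show that $P$ is finitely generated. For (2) we show
that $P^q$ is finitely generated for some power $q$ of $p$. This is enough,
since the quotient $G=\Ker[\Pic(f)]$ then has the same property. Indeed,
$G/G\tors\cong(G/G\tors)^q$ is then free of finite rank and splits off. Also
$(G\tors)^q$ is finite, so the $p$-primary part of $G\tors$ is bounded and the
rest of $G\tors$ is finite.

Both properties of $P$ pass to subgroups, so by (\ref{descent}) we may take $k$
algebraically closed. We regard $P$ as a subgroup of $\Gamma(R)^*$, and put
\[
N=\{c\in P: c-1\text{ is nilpotent}\}.
\]

\medskip
\noindent{\bf Step 1. The group $P/N$ is finitely generated}
\medskip

Let $R_1,\dots,R_r$ be the irreducible components of $R$, with their reduced
structure. Let $P_0$ consist of those $c\in P$ that are constant on each $R_i$.
Then $P/P_0$ embeds in $\prod_i\Gamma(R_i)^*/k^*$, so it is finitely generated
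by (\ref{finite})(1).

Take $c=p_1^*s/p_2^*s$ in $P_0$, and let $c_i\in k^*$ be its value on $R_i$.
We claim that the set $\{c_1,\dots,c_r\}$ is closed under multiplication. The
projections are flat and $Y$ is irreducible, so every component of $R$
dominates $Y$ under both projections. Given $i$ and $j$, the dense
constructible sets $p_2(R_i)$ and $p_1(R_j)$ therefore share a $k$-point $y'$.
Choose $k$-points $(y,y')\in R_i$ and $(y',y'')\in R_j$. Then $(y,y'')$ is a
point of $R$, and in the fiber of $\cL$ at $f(y)$ we compute
\[
c_ic_j=\frac{s(y)}{s(y')}\cdot\frac{s(y')}{s(y'')}=c(y,y'').
\]
This proves the claim.

Thus $\{c_1,\dots,c_r\}$ is a subgroup of $k^*$ of order at most $r$, and
$c_i^{\,r!}=1$ for every $i$. The homomorphism $c\mapsto(c_1,\dots,c_r)$ on
$P_0$ therefore has finite image. Its kernel is $N$, so Step 1 is done.

\medskip
\noindent{\bf Step 2. Part (2), and part (1) in characteristic zero}
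\medskip

In characteristic $p$, the nilradical of the noetherian scheme $R$ has
vanishing $q$th power for some power $q$ of $p$. Then $N^q=1$, so $P^q$ is a
quotient of $P/N$. This proves (2).

From now on $Y$ is integral. By faithful flatness, so is $X$. Let
$\eta=\Spec(K)$ be its generic point. Since $R$ is flat over $X$,
\[
\Gamma(R)\longrightarrow\Gamma(R_\eta)\ \text{ is injective, where }\
R_\eta=Y_\eta\times_KY_\eta. \tag{$*$}
\]
In characteristic zero, a product of reduced $K$-schemes is reduced. So $N=1$
by $(*)$, and (1) follows from Step 1.

\medskip
\noindent{\bf Step 3. Part (1) in characteristic $p$}
\medskip

It remains to show that $N$ is finite. As $N$ is a bounded $p$-group, it
suffices to show that ${}_pP$ is finite. We embed ${}_pP$ in the finite group
$W/K^{*p}$ of (\ref{finite})(2).

Let $(\cL,s)\in{}_pP$. Then $s^p=f^*e$ for a unique generator $e$ of
$\cL^{\otimes p}$. Choose a nonzero rational section $t$ of $\cL$, and put
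$h=t^p/e\in K^*$. The divisor of $h$ is $p$ times that of $t$, so $h\in W$.
Another choice of $t$ changes $h$ by a $p$th power. We thus obtain a
homomorphism ${}_pP\to W/K^{*p}$.

Suppose $h$ is a $p$th power. Rescaling $t$, we may arrange that $t^p=e$. Then
$(f^*t/s)^p=1$ in the function field of $Y$, whence $s=f^*t$ on $Y_\eta$. So
$p_1^*s/p_2^*s$ equals $1$ on $R_\eta$, and by $(*)$ it equals $1$ on $R$. By
(\ref{descent}), the pair $(\cL,s)$ is trivial.
\end{proof}

\section{Eventual injectivity under field extension}

The next theorem is \cite[(5.2)]{GJRW}, with the assumptions of resolution and
separatedness removed. As in Step 1 of the proof given there, we enlarge $k$
until the divisors at infinity are defined over it. The induction on dimension
and the separate treatment of nilpotents are not needed.

\begin{theorem}\label{eventual}
Every scheme $X$ of finite type over a field $k$ admits a finite extension
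$k^+/k$ with the following property: $\Pic(X_L)\to\Pic(X_{L\ac})$ is injective
whenever $L$ is algebraic over $k^+$.
\end{theorem}

\begin{proof}
In each reduced irreducible component of $X\ac$ choose a nonempty normal affine
open subscheme, and embed it as an open subscheme of a normal projective
variety. These immersions, the prime divisors at infinity, and the connected
components of $X\ac$ are all defined over some finite extension $k^+$. Replace
$k$ by $L$, and $X$ by a connected component of $X_L$. Now $X\ac$ is connected,
and we have immersions $X\leftarrow U_i\to\oX_i$ over $k$. Each $\oX_i\ac$ is a
normal projective variety, and each of its prime divisors outside $U_i\ac$ is
defined over $k$.

Let $\cL$ be a line bundle on $X$ such that $\cL\ac$ has a generator $s$.
Choose a nonzero rational section $t_i$ of $\cL|_{U_i}$. The divisor of the
function $s/t_i$ on $\oX_i\ac$ is the base change of a Weil divisor $D_i$ on
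$\oX_i$: on $U_i\ac$ it is minus the divisor of $t_i$, and its other components
are defined over $k$. Put
\[
V=\{\sigma\in\Gamma(X,\cL):
\sigma/t_i\in\Gamma(\oX_i,\cO(-D_i))\text{ for all }i\}.
\]
By flat base change, $V\otimes_kk\ac$ is defined by the same conditions over
$k\ac$, so it contains $s$. Hence some $\sigma\in V$ is nonzero at some point
of $X$. The function $\sigma/s\in\Gamma(X\ac)$ has no poles on any $\oX_i\ac$,
so it is constant on each reduced irreducible component of $X\ac$. By
connectedness these constants are equal, and so none of them is zero. Thus
$\sigma$ generates $\cL$.
\end{proof}

\section{An example with a reducible cover}

In characteristic $p$, part (1) of (\ref{main}) fails for nonreduced $Y$
\cite[(4.2)]{GJRW}. Whether irreducibility is needed is left open in the
discussion after \cite[(3.6)]{GJRW}. The familiar double cover of a nodal curve
shows that it is.

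\begin{example}\label{node}
Take $k$ algebraically closed. Let $X$ be the affine line with $0$ and $1$
identified. Let $X'$ consist of two affine lines, with the point $0$ of each
identified with the point $1$ of the other. Then $X'\to X$ is an \'etale double
cover. Let $Y_1$ and $Y_2$ be the complements in $X'$ of its two nodes.

A line bundle on any of these curves arises from the trivial bundle on the
normalization by choosing a gluing scalar at each node. Two choices give
isomorphic bundles exactly when they differ by a unit on the normalization.
Hence $\Pic(X)\cong\Pic(X')\cong k^*$, while $\Pic(Y_i)$ is trivial. So
$Y_1\to X$ is faithfully flat, with $X$ integral and $Y_1$ reduced and
connected, and the kernel is $k^*$. This group satisfies neither conclusion of
(\ref{main}).
\end{example}

\begin{remark}
The example bears on two statements in the arXiv version of \cite{GJRW}. In the
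affine version of (3.8), irreducibility must be imposed on $B$, as it is in
(3.8) itself, and not just on $A$. Also, (3.10) asserts finite generation of
the kernel for any finite open cover of a reduced scheme of finite type over a
perfect field. The cover $X'=Y_1\cup Y_2$ shows that this needs a further
hypothesis.
\end{remark}

\end{document}
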